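\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=16.3cm,textheight=23.4cm,centering]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cA}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
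\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\tp}{\tilde\partial}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ind}{\operatorname{ind}}

\title[Simple Novikov Algebras over Arbitrary Fields]
{Classification of Simple Novikov Algebras\\
and Their Irreducible Bimodules over Arbitrary Fields\\
of Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to isomorphism the finite-dimensional simple Novikov
algebras over every field of characteristic $p>0$, including imperfect
fields and fields of characteristic $2$. A central simple algebra
corresponds to an affine $p$-polynomial and two differential forms,
taken up to a scaling. We find all isomorphisms and all irreducible
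bimodules. We also prove that every simple Novikov algebra of
characteristic $p$, of any dimension, comes from the twisted
Gelfand--Dorfman construction, and that it is finite-dimensional over
its centroid if and only if it satisfies a nontrivial multilinear identity.
\end{abstract}

\maketitle

\section{Introduction}

Novikov algebras arose in the work of Gelfand and Dorfman on Hamiltonian
operators~\cite{GD} and in that of Balinsky and Novikov on Poisson
brackets of hydrodynamic type~\cite{BN}. In characteristic zero, the
finite-dimensional simple ones are fields, by a theorem of
Zelmanov~\cite{Ze}. Filippov~\cite{Fi} found noncommutative examples in
characteristic $p$. Osborn~\cite{Os} and Xu~\cite{Xu96} took up their
classification over an algebraically closed field of characteristic $p>2$.

A unital commutative associative algebra $\cA$, together with a
derivation $\partial$ and an element $b$, yields a Novikov algebra
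$\cA(\partial,b)$ with product
\[
 u\circ v=u\bigl(\partial(v)+bv\bigr).
\]
This is the twisted Gelfand--Dorfman construction~\cite{GD,Fi,Xu97}.
Zhelyabin and Zakharov~\cite{ZZ} showed that it produces all
finite-dimensional simple Novikov algebras over an algebraically closed
field of odd characteristic, and Pozhidaev and Zhelyabin~\cite{PZ}
extended this to arbitrary fields of positive characteristic.
Pozhidaev, Zakharov and Zhelyabin~\cite{PZZ} obtained such a presentation
for simple algebras under finiteness conditions. Over an algebraically
closed field, they also reduced the isomorphism problem to one about
automorphisms of $\cA$.

The presentation $\cA(\partial,b)$ is far from unique, so these theorems
do not list the isomorphism classes. Liu, Pei and Xia~\cite{LPX} recently
gave the list, and the irreducible bimodules, for an algebraically closed
field of characteristic $p>2$. In doing so they found families that
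Osborn and Xu had missed. They also report an unpublished classification
by Pozhidaev and his collaborators, which we have not seen.
Here we remove both hypotheses on the field from the theorems
of~\cite{LPX}.

Throughout, $\kk$ is an arbitrary field of characteristic $p>0$. Put
$K=\kk^{1/p}$ and $\Omega=\Omega^1_{K/\kk}$, and let $C$ be the Cartier
operator on closed forms in $\Omega$. Let $\cW_K$ be the Novikov algebra
of divided-power series $f=\sum_{m\ge0}f_mx^{(m)}$ over $K$, with product
$f\circ g=f\delta(g)$, where $\delta x^{(m)}=x^{(m-1)}$.
For $n\ge1$ and $q=p^n$, consider a polynomial
\begin{equation}
 P(X)=X^q+\sum_{i=0}^{n-1}\gamma_iX^{p^i}-\beta
 \label{eq:P}
\end{equation}
with $\gamma_0\in K$ and $\gamma_1,\ldots,\gamma_{n-1},\beta\in\kk$,
and two forms $\omega,\mu\in\Omega$. Define successively
\begin{equation}
 \eta_{n-1}=\omega,\qquad
 \eta_{i-1}=C\eta_i+\gamma_i^{1/p}\omega\quad(i=n-1,\ldots,1).
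 \label{eq:eta}
\end{equation}
We call $(P,\omega,\mu)$ \emph{integrable} if each $\eta_i$ with $i\ge1$
is closed, so that~\eqref{eq:eta} makes sense, and one of the following
holds:
\begin{align*}
 &\text{(I)}&&\beta=0,\quad \gamma_0\in\kk,\quad \mu=0,\quad
   d\eta_0=0,\quad C\eta_0+\gamma_0^{1/p}\omega=0;\\
 &\text{(II)}&&\beta\ne0,\quad d\mu=0,\quad
   \mu-C\mu=\beta^{1/p}\omega,\quad d\gamma_0=\gamma_0\mu-\beta\eta_0.
\end{align*}
Let $\cN(P,\omega,\mu)$ be the $\kk$-subalgebra of $\cW_K$ formed by the
series that satisfy, for all $m\ge0$,
\begin{align}
 f_{m+q}+\sum_{i=0}^{n-1}\gamma_if_{m+p^i}+(m-1)\beta f_m&=0,
 \label{eq:rec}\\
 df_m+\sum_{i=0}^{n-1}f_{m+p^i}\,\eta_i+(m-1)f_m\,\mu&=0.
 \label{eq:flat}
\end{align}
A simple algebra is \emph{central} if its centroid is $\kk$. Every simple
algebra is central over its centroid, so it is enough to classify the
central ones; see Remark~\ref{rem:centroid}.

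\begin{theorema}[Theorem~\ref{thm:A} below]
\leavevmode
\begin{enumerate}
\item
If $(P,\omega,\mu)$ is integrable and $P\ne X^2$, then
$\cN(P,\omega,\mu)$ is central simple of dimension $\deg P$.
Every finite-dimensional central simple Novikov algebra over $\kk$,
other than $\kk$ itself, is isomorphic to one of these.
\item
Two such algebras $\cN(P,\omega,\mu)$ and $\cN(P',\omega',\mu')$, the
first of dimension $q$, are isomorphic if and only if some $c\in K^\times$
satisfies
\begin{equation}
 P'(X)=c^qP(X/c),\qquad \omega'=c^{-q/p}\omega,\qquad
 \mu'=\mu-\frac{dc}{c}.
 \label{eq:scaling}
\end{equation}
The isomorphisms are exactly the maps
$\phi_c\colon\sum f_mx^{(m)}\mapsto\sum c^{m-1}f_mx^{(m)}$ for these $c$.
\end{enumerate}
\end{theorema}

If $\kk$ is perfect, then $\Omega=0$. The isomorphism classes are then
the polynomials~\eqref{eq:P} up to scaling, with the single exception
of $X^2$ in characteristic $2$. In this case we give multiplication
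tables, which recover~\cite[Theorem~A]{LPX}, and we count the algebras
over each finite field. Over an imperfect field, one polynomial can
carry infinitely many algebras (Remark~\ref{rem:example}).

The proof in~\cite{LPX} normalizes $\partial$ and $b$ by successive
changes of coordinates. We instead embed the algebra in $\cW_K$ by a
Taylor expansion, which is unique up to the maps $\phi_c$. Two linear
relations among point derivations give~\eqref{eq:rec}
and~\eqref{eq:flat}, and integrability is the condition for Cartier
descent~\cite{Ca}, \cite[\S5]{Ka}. The expansion is the universal map to
Hurwitz series~\cite{Ke}, used in the spirit of the realization theorem
of Guillemin and Sternberg~\cite{GS}. Equations of type~(I) also describe
torsors under commutative group schemes of height one~\cite{AM}.
For descent applied to generalized Witt Lie algebras, see
Waterhouse~\cite{Wa}.

To describe bimodules, write a central simple algebra of finite dimension
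$q$ as $\cA(\partial,b)$. Let $U=\cA[T;\partial]$ be the ring of
differential polynomials, in which $Ta-aT=\partial(a)$. Put $\zeta=Q(T)$,
where $Q$ is the minimal polynomial of $\partial$. A bimodule is
\emph{nontrivial} if at least one of its two actions is nonzero.

\begin{theoremb}[Theorem~\ref{thm:B} below]
\leavevmode
\begin{enumerate}
\item
For each monic irreducible $g\in\kk[X]$, the algebra $U_g=U/g(\zeta)U$ is
central simple of degree $q$ over $\kk[X]/(g)$. Its simple module
$\mathcal M(g)$ is a nontrivial irreducible bimodule of dimension
$q\deg(g)\ind(U_g)$, where $\ind$ is the Schur index. Every nontrivial
irreducible bimodule is isomorphic to exactly one $\mathcal M(g)$.
\item
If $\omega=0$, in particular if $\kk$ is perfect, then $\ind(U_g)=1$ for
all $g$, and $\mathcal M(g)$ is the solution space of an explicit linear
recurrence.
\end{enumerate}
\end{theoremb}

Our last result concerns algebras of arbitrary dimension. An identity is
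\emph{nontrivial} if it fails in some Novikov algebra.

\begin{theoremc}[Theorems~\ref{thm:structure} and~\ref{thm:PI} below]
Let $\cN$ be any simple Novikov algebra over $\kk$.
\begin{enumerate}
\item
$\cN\cong\cA(\partial,b)$ for some $\partial$-simple algebra $\cA$.
\item
$\cN$ is finite-dimensional over its centroid if and only if it satisfies
a nontrivial multilinear identity.
\end{enumerate}
\end{theoremc}

Part~(i) removes the finiteness conditions of~\cite{PZ,PZZ} in
characteristic $p$. It is false in characteristic zero
(Remark~\ref{rem:zero}). Part~(ii) is an analogue of Kaplansky's theorem
on associative algebras. It shows that Theorem~A accounts for all simple
algebras with a nontrivial multilinear identity. For identities in
characteristic zero, see~\cite{DIU}.

Section~\ref{sec:prelim} fixes notation and proves Theorem~C(i).
Section~\ref{sec:embedding} constructs the embedding.
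Theorems~A and~C(ii) are proved in Section~\ref{sec:classification}, and
Theorem~B in Section~\ref{sec:bimodules}.

\section{Divided-power series and the twisted Gelfand--Dorfman construction}
\label{sec:prelim}

\subsection{Divided-power series}
\label{subsec:series}

Let $F$ be a field of characteristic $p$. Write $\hO_F$ for the algebra
of series $f=\sum_{m\ge0}f_mx^{(m)}$ over $F$, with
$x^{(r)}x^{(s)}=\binom{r+s}{r}x^{(r+s)}$ and $x=x^{(1)}$.
The series with $f_m=0$ for $m<r$ form an ideal $\cF^r$.
The span $\OO(1;n)$ of the $x^{(m)}$ with $m<p^n$ is a subalgebra, which
we identify with $\hO_F/\cF^{p^n}$. By Lucas's congruence, it is the
truncated polynomial algebra on the elements $x^{(p^i)}$, $0\le i<n$,
whose $p$th powers vanish. We use two consequences. First, $f^p=f_0^p$,
so $f$ is a unit exactly when $f_0\ne0$. Second, a subspace generates
$\OO(1;n)$ as a unital algebra if and only if the functionals
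$f\mapsto f_{p^i}$, $0\le i<n$, are linearly independent on it.

The shift $(\delta f)_m=f_{m+1}$ is a derivation of $\hO_F$, and we put
$\cW_F=\hO_F(\delta,0)$. Let $E=x\delta-1$, so that $(Ef)_m=(m-1)f_m$.
The operators $E$ and $\delta^{p^i}$ are derivations of $\cW_F$, and
\begin{equation}
 [\delta,E]=\delta,\qquad [\delta^{p^i},E]=0\quad(i\ge1),\qquad E^p=E.
 \label{eq:comm}
\end{equation}
For $c\in F^\times$, the map $\phi_c(f)_m=c^{m-1}f_m$ is an automorphism
of $\cW_F$. It commutes with $E$, and
$\phi_c\delta\phi_c^{-1}=c^{-1}\delta$.

For $P\in F[X]$ of the form~\eqref{eq:P}, put
\[
 z=\delta^q+\sum_{i<n}\gamma_i\delta^{p^i}+\beta E,\qquad V(P)=\ker z.
\]
Thus $V(P)$ is the subalgebra of $\cW_F$ defined by~\eqref{eq:rec}.
It has dimension $q$, since $f_0,\ldots,f_{q-1}$ can be chosen freely and
determine $f$. This includes the case $n=0$. The space
\[
 \mathfrak d=FE\oplus F\delta\oplus F\delta^p\oplus\cdots
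 \oplus F\delta^{p^{n-1}}
\]
acts faithfully on $V(P)$, because the constant term of
$(\nu E+\sum_i\nu_i\delta^{p^i})f$ is $-\nu f_0+\sum_i\nu_if_{p^i}$.

\subsection{Differential forms}

Fix a $p$-basis $(t_j)$ of $K$ over $\kk=K^p$, possibly infinite, and put
$\partial_j=\partial/\partial t_j$. Every $\theta\in\Omega$ is a finite
sum $\sum_j\theta_j\,dt_j$, and the kernel of $d\colon K\to\Omega$ is
$\kk$. For closed $\theta$, the Cartier operator~\cite{Ca} is given by
\begin{equation}
 \bigl((C\theta)_j\bigr)^p=-\partial_j^{\,p-1}(\theta_j).
 \label{eq:cartier}
\end{equation}
In particular, $C(c^p\theta)=c\,C\theta$.

Let $P\in K[X]$ have the form~\eqref{eq:P}, now with arbitrary
coefficients in $K$. Let $\eta_0,\ldots,\eta_{n-1},\mu\in\Omega$ be
arbitrary, and write $\eta_i=\sum_j\eta_{ij}\,dt_j$. Letting $\partial_j$
act on the coefficients of a series, put
\[
 \nabla_j=\partial_j+\sum_{i<n}\eta_{ij}\delta^{p^i}+\mu_jE,\qquad
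 \cH(P,\eta,\mu)=\{f\in V(P):\nabla_jf=0\text{ for all }j\}.
\]
The $\nabla_j$ are $\kk$-linear derivations of $\cW_K$. Hence
$\cH(P,\eta,\mu)$ is a $\kk$-subalgebra, namely the one defined
by~\eqref{eq:rec} and~\eqref{eq:flat}. Since
$\phi_c\partial_j\phi_c^{-1}=\partial_j-c^{-1}\partial_j(c)E$, we have
$\phi_c\cH(P,\eta,\mu)=\cH(P',\eta',\mu')$, where
\begin{equation}
 P'(X)=c^qP(X/c),\qquad \eta_i'=c^{-p^i}\eta_i,\qquad \mu'=\mu-dc/c.
 \label{eq:transform}
\end{equation}

\subsection{Simple Novikov algebras}

\begin{definition}
An algebra $(\cN,\circ)$ is a \emph{Novikov algebra} if
$(u\circ v)\circ w-u\circ(v\circ w)$ is symmetric in $u,v$ and
$(u\circ v)\circ w$ is symmetric in $v,w$. It is \emph{simple} if its
product is nonzero and its only ideals are $0$ and $\cN$. We write $L_u$
and $R_u$ for left and right multiplication by $u$, and $\cR(\cN)$ for the
unital algebra generated by the $R_u$; it is commutative. The
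\emph{centroid} consists of the linear operators that commute with all
$L_u$ and $R_u$.
\end{definition}

A commutative algebra is \emph{$\partial$-simple} if it has exactly two
$\partial$-stable ideals. In finite dimension, the next theorem is due
to~\cite{ZZ,PZ}, and the use of derivations of $\cR(\cN)$ comes from
there. To pass to infinite dimension, we adapt an argument of
Posner~\cite{Po} on differentially simple rings.

\begin{theorem}
\label{thm:structure}
Let $\cN$ be a simple Novikov algebra over $\kk$, of any dimension, and
let $\cA=\cR(\cN)$. Then $\cN\cong\cA(\partial,b)$ for some
$\partial\in\Der\cA$ and $b\in\cA$. The algebra $\cA$ is local,
$\partial$-simple, and generated by the image of $D=\partial+b$.
The centroid of $\cN$ is the field $\ker\partial$.
\end{theorem}

\begin{proof}
The Novikov identities give $L_{u\circ v}=R_vL_u$ and
$[L_u,R_w]=R_{u\circ w}-R_wR_u$. Hence $\Delta_u(a)=[L_u,a]$ defines a
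derivation of $\cA$. For $a\in\cA$ and $u,v\in\cN$, we have
\begin{equation}
 L_{au}=aL_u,\qquad \Delta_{au}=a\Delta_u,\qquad
 \Delta_u(a)v=\Delta_v(a)u.
 \label{eq:Delta}
\end{equation}
For $a=R_w$, the last equality is the first Novikov identity. It extends
to all $a$ by the Leibniz rule. Call an ideal of $\cA$ \emph{stable} if
all $\Delta_u$ preserve it. By~\eqref{eq:Delta}, the span $J$ of the
elements $\Delta_u(a)$ is a stable ideal.

If $J=0$, then $\cN$ is associative, and the second Novikov identity
gives $u\circ(v\circ w-w\circ v)=0$. The right annihilator of $\cN$ is a
proper ideal, so it is zero. Thus $\cN$ is commutative, hence a field, and
we take $\partial=0$ and $b=1$.

Suppose that $J\ne0$. If $I$ is a nonzero stable ideal, then $I\cN$ is a
nonzero ideal of $\cN$. Therefore $I\cN=\cN$, and~\eqref{eq:Delta} gives
\begin{equation}
 J\subseteq IJ\subseteq I.
 \label{eq:minimal}
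\end{equation}
In particular, $J=J^2$ and $J\cN=\cN$. We claim that $J=\cA$.

Choose $0\ne g\in J$, and apply~\eqref{eq:minimal} to the stable ideal
generated by $g$. We obtain $g=\Phi(g)$ for an operator
$\Phi=\sum_ia_i\Theta_i$. Here the sum is finite, $a_i\in J$, and the
$\Theta_i$ are words of length at most $m$ in a finite set $S$ of
derivations $\Delta_u$. Let $\mathfrak a\subseteq J$ be the ideal
generated by the finitely many elements $\Theta(a_i)$, where $\Theta$ is a
word in $S$ of length at most $2m$. Expand $g=\Phi^{2h}(g)$ by the Leibniz
rule. Each term contains $2h$ factors $\Theta(a_i)$ whose words have total
length at most $2hm$. At least $h$ of these words have length at most
$2m$, so $g\in\mathfrak a^h$. Thus $\bigcap_h\mathfrak a^h$ is nonzero. It
is stable because $\Delta_u\mathfrak a^{h+1}\subseteq\mathfrak a^h$.
By~\eqref{eq:minimal}, $J=\mathfrak a$ is finitely generated. Nakayama's
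lemma now gives $e\in J$ with $(1-e)J=0$. Since $J\cN=\cN$, we get $e=1$,
which proves the claim.

It follows that $0$ and $\cA$ are the only stable ideals. Each ideal
$a^p\cA$ is stable, so every element of $\cA$ is nilpotent or a unit.
Hence $\cA$ is local, and some $\Delta_s(a)$ is a unit. The last equality
in~\eqref{eq:Delta} gives $\cN=\cA s$. The map $a\mapsto as$ is injective
because $\cA$ is commutative and acts faithfully. With
$\partial=\Delta_s$ and $b=R_s$, we obtain
\[
 (as)\circ(a's)=aL_s(a's)=a\bigl(\partial(a')+ba'\bigr)s.
\]
Thus $\cN\cong\cA(\partial,b)$. The algebra $\cA$ is $\partial$-simple
because $\Delta_{as}=a\partial$, and it is generated by the operators
$R_{as}=D(a)$. An element of the centroid is $\cA$-linear, so it lies in
$\cA$, and an element of $\cA$ commutes with all $L_u$ exactly when
$\partial$ kills it. Finally, $\ker\partial$ is a field by
$\partial$-simplicity.
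\end{proof}

\begin{remark}
\label{rem:zero}
The theorem fails over $\mathbb C$. Let $B$ be the coordinate ring of a
smooth projective curve of genus $2$ with one non-Weierstrass point
removed. Then $\cN=\Der B$ is a projective $B$-module of rank one that is
not free. Choose a connection on it, and let $u\circ v$ be the covariant
derivative of $v$ along $u$. Torsion and curvature vanish in rank one,
and $R_v\in\End_B\cN=B$. Hence $\cN$ is a Novikov algebra. It is simple
because its commutator Lie algebra $\Der B$ is simple~\cite{Si}.

The proof that $J=\cR(\cN)$ did not use the characteristic, so we can
write $1=\sum_i\Delta_{u_i}(a_i)$. By~\eqref{eq:Delta}, any operator
$\psi$ commuting with $\cR(\cN)$ equals $\sum_i\Delta_{\psi(u_i)}(a_i)$.
Thus $\cR(\cN)$ is a maximal commutative algebra of operators, and
$\cR(\cN)=B$. A presentation $\cN\cong\cA(\partial,b)$ would likewise give
$\cR(\cN)=\cA$, making $\cN$ free over $B$.
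\end{remark}

\section{Embedding into divided-power series}
\label{sec:embedding}

In this section $\cN=\cA(\partial,b)$, where $\cA$ is $\partial$-simple
and $\ker\partial=\kk$. By Theorem~\ref{thm:structure}, every central
simple Novikov algebra has this form.

\begin{lemma}
\label{lem:basechange}
For every field $F\supseteq\kk$, the algebra $F\otimes_\kk\cA$ is
$\partial$-simple, and the kernel of $\partial$ on it is $F$.
\end{lemma}

\begin{proof}
In a nonzero $\partial$-stable ideal, choose a nonzero element
$\sum_{i=1}^r\lambda_i\otimes a_i$ with $r$ minimal. For fixed
$\lambda_i$, the possible values of $a_1$, together with $0$, form a
$\partial$-stable ideal of $\cA$. We may therefore take $a_1=1$. Applying
$\partial$ and using minimality, we find that all $a_i$ lie in $\kk$. So
the ideal contains a nonzero scalar. The last assertion holds because
kernels commute with extension of scalars.
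\end{proof}

Put $\tA=\cA[y,y^{-1}]$, and define two derivations of $\tA$ by
\[
 \tp(ay^w)=\bigl(\partial(a)+wba\bigr)y^{w-1},\qquad G(ay^w)=way^w.
\]
We identify $\cN$ with $\cA y$. Its product then becomes
$u\circ v=u\,\tp(v)$, with no twist. Since $a^p\in\kk$ for all $a\in\cA$,
there is exactly one $\kk$-algebra homomorphism $\cA\to K$, namely
$\varepsilon(a)=(a^p)^{1/p}$. Extend it to $\tA$ by $\varepsilon(y)=1$,
and put
\[
 \tau(u)=\sum_{m\ge0}\varepsilon(\tp^{\,m}u)\,x^{(m)}\qquad(u\in\tA).
\]
By the Leibniz rule, $\tau\colon\tA\to\hO_K$ is an algebra homomorphism,
and $\tau\tp=\delta\tau$. It therefore restricts to a homomorphism
$\cN\to\cW_K$.

\begin{lemma}
\label{lem:rigidity}
\leavevmode
\begin{enumerate}
\item
The $K$-linear extensions of $\tau$ to $K\otimes\cA$ and $K\otimes\cN$ are
injective.
\item
Suppose that $D(\cA)$ generates $\cA$. If $\psi\colon\cN\to\cW_K$ is a
homomorphism of $\kk$-algebras whose image contains a unit of $\hO_K$,
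then $\psi=\phi_c\tau$ for a unique $c\in K^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\tau(\partial a)=\tau(y)\,\delta\tau(a)$. Hence the kernel on
$K\otimes\cA$ is a proper $\partial$-stable ideal, and it is zero by
Lemma~\ref{lem:basechange}. The assertion for $\cN=\cA y$ follows because
$\tau(y)$ is a unit.

(ii) Every $a\in\cA$ has the form $H(\tp v_1,\ldots,\tp v_r)$, with
$v_i\in\cN$ and $H$ a polynomial over $\kk$. Since $R_v$ is multiplication
by $\tp v$, we have
\[
 \psi(au)=H\bigl(\delta\psi(v_1),\ldots,\delta\psi(v_r)\bigr)\psi(u)
 \qquad(u\in\cN).
\]
Taking $\psi(u)$ to be a unit shows that the first factor on the right
depends only on $a$. It defines a homomorphism $\sigma\colon\cA\to\hO_K$
with $\psi(ay)=\sigma(a)\psi(y)$. In particular, $\psi(y)$ is a unit, and
$\psi$ extends to $\tA$ by $\psi(ay^w)=\sigma(a)\psi(y)^w$. The identity
$\psi\tp=\delta\psi$ holds on $\cA y$ by construction, and hence on $\tA$
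by the Leibniz rule.

The constant term of $\psi$ is a homomorphism
$\varepsilon'\colon\tA\to K$, which must agree with $\varepsilon$ on
$\cA$. Put $c=\varepsilon'(y)^{-1}$. For $u\in\cN$ we have
$\tp^{\,m}u\in\cA y^{1-m}$, so
\[
 \psi(u)_m=\varepsilon'(\tp^{\,m}u)=c^{m-1}\tau(u)_m.
\]
The constant term of $\psi(y)$ determines $c$.
\end{proof}

Let $\mathcal T$ be the $K$-space of point derivations at $\varepsilon$,
that is, of $\kk$-linear maps $\xi\colon\tA\to K$ with
$\xi(uv)=\varepsilon(u)\xi(v)+\varepsilon(v)\xi(u)$. It contains
\[
 \xi_*=\varepsilon G,\qquad \xi_i=\varepsilon\tp^{\,p^i}\quad(i\ge0).
\]
For $u\in\cN$ and $f=\tau(u)$, these satisfy
\begin{equation}
 \xi_*(\tp^{\,m}u)=(1-m)f_m,\qquad \xi_i(\tp^{\,m}u)=f_{m+p^i}.
 \label{eq:xi}
\end{equation}

\begin{proposition}
\label{prop:image}
\leavevmode
\begin{enumerate}
\item
If $\dim\cN=\infty$, then $K\tau(\cN)+\cF^r=\cW_K$ for every $r$.
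\item
If $1<\dim\cN<\infty$, then $\dim\cN=p^n$ for some $n\ge1$. There are
unique $\gamma_i,\beta\in K$ and $\eta_i,\mu\in\Omega$ such that
\begin{equation}
 \xi_n+\sum_{i<n}\gamma_i\xi_i=\beta\xi_*,\qquad
 d\circ\varepsilon+\sum_{i<n}\xi_i\,\eta_i=\xi_*\,\mu.
 \label{eq:relations}
\end{equation}
With $P$ as in~\eqref{eq:P}, we have $K\tau(\cN)=V(P)$ and
$\tau(\cN)=\cH(P,\eta,\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\xi_*,\xi_0,\ldots,\xi_{r-1}$ are linearly independent.
An element of $\mathcal T$ that vanishes on $\cA$ is a multiple of
$\xi_*$, so $\xi_0,\ldots,\xi_{r-1}$ remain independent on $\cA$. Since
$\xi_i(a)=\tau(a)_{p^i}$, the criterion in Section~\ref{subsec:series}
shows that $K\tau(\cA)$ maps onto $\hO_K/\cF^{p^r}$. So does
$K\tau(\cN)=K\tau(\cA)\tau(y)$. If this happens for all $r$, then
$\dim\cN=\infty$ and the conclusion of~(i) holds.

Otherwise, let $n\ge0$ be the largest such $r$. Then the first relation
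in~\eqref{eq:relations} holds with unique coefficients. Evaluating it at
$\tp^{\,m}u$ and using~\eqref{eq:xi} gives~\eqref{eq:rec}, so
$K\tau(\cN)\subseteq V(P)$. By Lemma~\ref{lem:rigidity}(i) and the
preceding surjectivity,
\[
 p^n\le\dim\cN\le\dim V(P)=p^n.
\]
Therefore $K\tau(\cN)=V(P)$, and $K\otimes\cA$ is isomorphic to
$\OO(1;n)$ over $K$. It follows that $\dim\mathcal T=n+1$, so
$\xi_*,\xi_0,\ldots,\xi_{n-1}$ is a basis of $\mathcal T$.

The map $d\circ\varepsilon\colon\tA\to\Omega$ is a point derivation with
values in $\Omega$. Since $\tA$ is finitely generated, it lies in
$\mathcal T\otimes_K\Omega$. This gives the second relation. Evaluating
it at $\tp^{\,m}u$ gives~\eqref{eq:flat}, so
$\tau(\cN)\subseteq\cH(P,\eta,\mu)$. Finally, a $\kk$-basis $(e_l)$ of
$\tau(\cN)$ is a $K$-basis of $V(P)$, and
$\nabla_j\sum_l\lambda_le_l=\sum_l\partial_j(\lambda_l)e_l$. This vanishes
for all $j$ only if all $\lambda_l$ lie in $\kk$.
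\end{proof}

\section{Classification of simple algebras}
\label{sec:classification}

We first determine when $V(P)$ is simple, and then when
$\cH(P,\eta,\mu)$ is a $\kk$-form of it. Together with
Section~\ref{sec:embedding}, this proves Theorem~A.

\subsection{Normal forms}

Let $F$ be a field of characteristic $p$, and let $P\in F[X]$ have the
form~\eqref{eq:P} with $n\ge1$. Put $Q=P+\beta$ and, for $\lambda\in F$,
\begin{equation}
 V_\lambda=\{f\in\hO_F:Q(\delta)f+\beta x\delta(f)=\lambda f\}.
 \label{eq:Vlambda}
\end{equation}
This is a linear recurrence of order $q$, so $V_\lambda$ maps bijectively
onto $\hO_F/\cF^q$. Note that $V_\beta=V(P)$. The operator
$Q(\delta)+\beta x\delta$ is a derivation of $\hO_F$, and its commutator
with $\delta$ is $-\beta\delta$. Hence
\[
 V_\lambda V_\nu\subseteq V_{\lambda+\nu},\qquad
 \delta V_\lambda\subseteq V_{\lambda-\beta}.
\]
In particular, $V_0$ is an algebra isomorphic to $\OO(1;n)$. Let $s$ be
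the element of $V(P)$ with $s\equiv1\pmod{\cF^q}$.

\begin{lemma}
\label{lem:split}
\leavevmode
\begin{enumerate}
\item
The minimal and characteristic polynomials of $s\delta$ on $V_\lambda$
both equal $Q-\lambda$. In particular, $P$ is the characteristic
polynomial of $L_s$ on $V(P)$.
\item
If $P\ne X^2$, then $V(P)$ is central simple over $F$, and
$\cR(V(P))=V_0$. If $P=X^2$, then $\cR(V(P))=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $T=s\delta$. By induction,
$T^mv\equiv\delta^mv\pmod{\cF^{q-m+1}}$ for $1\le m\le q$. Hence
$(T^mv)_0=v_m$ for $0\le m\le q$. For $v\in V_\lambda$, the constant term
of~\eqref{eq:Vlambda} now says that $w=(Q(T)-\lambda)v$ has constant term
zero. Replacing $v$ by $T^mv$, we get $w_m=(T^mw)_0=0$ for $m<q$. Thus
$w=0$. The functionals $v\mapsto(T^mv)_0$, $m<q$, are independent on
$V_\lambda$, so the minimal polynomial has degree $q$.

(ii) The algebra $\cR(V(P))$ is generated by $\delta V(P)\subseteq V_0$.
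For $f\in V(P)$, the coefficients of $\delta f$ in degrees at most $q-2$
are arbitrary. If $q>2$, then $p^{n-1}\le q-2$, so $\delta V(P)$ generates
$V_0$. If $q=2$, then $(\delta f)_1=\beta f_0-\gamma_0f_1$. In this case
$\delta V(P)$ generates $V_0$ unless $\gamma_0=\beta=0$, when it lies
in $F$.

Suppose that $P\ne X^2$, and let $I$ be a nonzero ideal of $V(P)$. The
operator $L_s=s\delta$ lowers the order of a nonzero series in $\cF^1$ by
exactly one. Hence $I$ contains a unit $f$ of $\hO_F$. Then
$I\supseteq V_0f$, and $V_0f=V(P)$ by dimension. The product is nonzero,
so $V(P)$ is simple. An element of the centroid is $V_0$-linear, so it is
multiplication by some $a\in V_0$. It commutes with $s\delta$ only if
$\delta a=0$, that is, $a\in F$.
\end{proof}

\begin{lemma}
\label{lem:descent}
Let $P\in K[X]$ have the form~\eqref{eq:P}, and let
$\eta_0,\ldots,\eta_{n-1},\mu\in\Omega$. Put $\omega=\eta_{n-1}$, and
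assume that $\mu=0$ if $\beta=0$. The following are equivalent.
\begin{enumerate}
\item
$\cH=\cH(P,\eta,\mu)$ spans $V=V(P)$ over $K$.
\item
The triple $(P,\omega,\mu)$ is integrable, and the $\eta_i$ are given
by~\eqref{eq:eta}.
\end{enumerate}
When they hold, the map $K\otimes_\kk\cH\to V$ is an isomorphism.
\end{lemma}

\begin{proof}
We first recall why~(i) is equivalent to the conditions
\[
 \text{(a) }\nabla_jV\subseteq V,\qquad
 \text{(b) }[\nabla_j,\nabla_l]=0\text{ on }V,\qquad
 \text{(c) }\nabla_j^p=0\text{ on }V
\]
for all $j,l$. They are necessary because
$\nabla_j(\lambda f)=\partial_j(\lambda)f$ for $\lambda\in K$ and
$f\in\cH$. Conversely, choose a finite set $S$ of indices such that
$\eta_{ij}=\mu_j=0$ for $j\notin S$, and such that all
$\gamma_i,\beta,\eta_{ij},\mu_j$ lie in $K_0=\kk(t_j:j\in S)$. Then
$V'=V\cap\hO_{K_0}$ is a $K_0$-form of $V$, and $\nabla_jV'=0$ for
$j\notin S$. The matrix algebra $\End_\kk(K_0)$ is generated by $K_0$ and
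the $\partial_j$, $j\in S$, with defining relations
$[\partial_j,\partial_l]=0$, $\partial_j^p=0$ and
$[\partial_j,\lambda]=\partial_j(\lambda)$. By (a)--(c), it acts on $V'$,
with $\partial_j$ acting as $\nabla_j$. So $V'$ is a direct sum of copies
of the module $K_0$. The elements $1$ of these copies lie in $\cH$ and
form a $K$-basis of $V$. As in Proposition~\ref{prop:image}, their
$\kk$-span is all of $\cH$.

We now make (a)--(c) explicit, using that $\mathfrak d$ acts faithfully on
$V$. By~\eqref{eq:comm},
\[
 [\nabla_j,z]=\sum_{i<n}\partial_j(\gamma_i)\delta^{p^i}
  +\partial_j(\beta)E+(\beta\eta_{0j}-\gamma_0\mu_j)\delta\in\mathfrak d.
\]
Condition~(a) says that this operator kills $V$. It is therefore
equivalent to
\begin{equation}
 \beta,\gamma_1,\ldots,\gamma_{n-1}\in\kk,\qquad
 d\gamma_0=\gamma_0\mu-\beta\eta_0.
 \label{eq:a}
\end{equation}
Similarly, $[\nabla_j,\nabla_l]\in\mathfrak d$, and~(b) is equivalent to
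\begin{equation}
 d\mu=0,\qquad d\eta_i=0\quad(1\le i<n),\qquad
 d\eta_0+\eta_0\wedge\mu=0.
 \label{eq:b}
\end{equation}
For~(c), recall Jacobson's formula
$(A+B)^p=A^p+B^p+(\operatorname{ad}A)^{p-1}B$, valid when the operators
$(\operatorname{ad}A)^rB$ commute with one another. Apply it first to
$A=\partial_j$ and $B=\mu_jE+\sum_{i\ge1}\eta_{ij}\delta^{p^i}$. Then apply
it to $A=\nabla_j-\eta_{0j}\delta$ and $B=\eta_{0j}\delta$, noting that
$[A,g\delta]=\bigl((\partial_j-\mu_j)g\bigr)\delta$ for $g\in K$. This gives
\begin{align*}
 \nabla_j^p={}&\bigl(\mu_j^p+\partial_j^{\,p-1}\mu_j\bigr)E
  +\bigl((\partial_j-\mu_j)^{p-1}\eta_{0j}\bigr)\delta\\
 &+\sum_{i=1}^{n-1}\bigl(\eta_{i-1,j}^p+\partial_j^{\,p-1}\eta_{ij}\bigr)
   \delta^{p^i}+\omega_j^p\,\delta^q.
\end{align*}
Thus $\nabla_j^p-\omega_j^pz\in\mathfrak d$, and~(c) says that
$\nabla_j^p=\omega_j^pz$. Assuming~\eqref{eq:a} and~\eqref{eq:b}, and
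using~\eqref{eq:cartier}, we can write this as
\begin{gather}
 \mu-C\mu=\beta^{1/p}\omega,\qquad
 \eta_{i-1}-C\eta_i=\gamma_i^{1/p}\omega\quad(1\le i<n),
 \label{eq:c1}\\
 (\partial_j-\mu_j)^{p-1}\eta_{0j}=\gamma_0\omega_j^p
 \quad\text{for all }j.
 \label{eq:c2}
\end{gather}

If $\beta=0$ and $\mu=0$, then \eqref{eq:a}--\eqref{eq:c2} say exactly
that the triple is integrable of type~(I) and that~\eqref{eq:eta} holds.
If $\beta\ne0$, they are the conditions of type~(II) and~\eqref{eq:eta},
together with the last equation of~\eqref{eq:b} and
with~\eqref{eq:c2}. These two are consequences of the others. Indeed,
$\beta\eta_0=\gamma_0\mu-d\gamma_0$ gives
$\beta\,d\eta_0=d\gamma_0\wedge\mu=-\beta\,\eta_0\wedge\mu$. It also gives
\[
 \beta(\partial_j-\mu_j)^{p-1}\eta_{0j}
 =-(\partial_j-\mu_j)^p\gamma_0
 =\bigl(\mu_j^p+\partial_j^{\,p-1}\mu_j\bigr)\gamma_0
 =\beta\omega_j^p\gamma_0.\qedhere
\]
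\end{proof}

\begin{theorem}[Theorem A]
\label{thm:A}
The algebras $\cN(P,\omega,\mu)$, with $(P,\omega,\mu)$ integrable and
$P\ne X^2$, are central simple of dimension $\deg P$. Up to isomorphism,
they exhaust the central simple Novikov algebras over $\kk$ of finite
dimension greater than one. The isomorphisms
$\cN(P,\omega,\mu)\to\cN(P',\omega',\mu')$ are the maps $\phi_c$ with
$c\in K^\times$ satisfying~\eqref{eq:scaling}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:descent}, $K\otimes\cN(P,\omega,\mu)\cong V(P)$, which
is central simple over $K$ by Lemma~\ref{lem:split}. Proper ideals and
nonscalar elements of the centroid persist under extension of scalars.
So $\cN(P,\omega,\mu)$ is central simple of dimension $q$.

Conversely, let $\cN$ be central simple with $1<\dim\cN<\infty$. By
Theorem~\ref{thm:structure} and Proposition~\ref{prop:image}, it is
isomorphic to a $\kk$-form $\cH(P,\eta,\mu)$ of some $V(P)$. Since
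$\dim\cR(\cN)=\dim\cN>1$, Lemma~\ref{lem:split} gives $P\ne X^2$.
Suppose that $\beta=0$. Then $1\in V(P)$, and the right annihilator of
$V(P)$ is $K1$. Annihilators commute with extension of scalars, so
$\cH(P,\eta,\mu)$ contains a constant $c\ne0$. After applying $\phi_c$, we
may assume that it contains $1$. Then $0=\nabla_j1=-\mu_j$, so $\mu=0$.
For either value of $\beta$, Lemma~\ref{lem:descent} now shows that
$(P,\eta_{n-1},\mu)$ is integrable and that $\cN\cong\cN(P,\eta_{n-1},\mu)$.

Let $\psi\colon\cN(P,\omega,\mu)\to\cN(P',\omega',\mu')$ be an
isomorphism. Both algebras contain units of $\hO_K$. Applying
Lemma~\ref{lem:rigidity}(ii) to $\psi$ and to the inclusion of
$\cN(P,\omega,\mu)$ in $\cW_K$, we find that $\psi$ is the restriction of
a unique $\phi_c$. Now a $\kk$-form $\cH(P,\eta,\mu)$ of $V(P)$ determines
$P$, $\eta$ and $\mu$. Indeed, two choices of $z$, or of $\nabla_j$, differ
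by an element of $\mathfrak d$ that kills $V(P)$. Hence~\eqref{eq:transform}
gives~\eqref{eq:scaling}.

Conversely, suppose that~\eqref{eq:scaling} holds. Then
$\gamma_i'=c^{q-p^i}\gamma_i$, and descending induction in~\eqref{eq:eta}
gives $\eta_i'=c^{-p^i}\eta_i$. By~\eqref{eq:transform}, $\phi_c$ maps the
first algebra onto the second.
\end{proof}

\begin{remark}
\label{rem:centroid}
An isomorphism of simple algebras induces a $\kk$-isomorphism of their
centroids and is semilinear with respect to it. So the finite-dimensional
simple Novikov algebras over $\kk$ are the finite extensions $Z$ of $\kk$
and the algebras $\cN(P,\omega,\mu)$ formed over such fields $Z$. Two of
the latter are isomorphic exactly when some $\kk$-isomorphism of the
fields carries one triple to a scaling~\eqref{eq:scaling} of the other.
\end{remark}

\subsection{Further properties}

\begin{corollary}
\label{cor:split}
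Let $\cN=\cN(P,\omega,\mu)$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}
\item
The automorphism group of $\cN$ is trivial unless $\beta=0$ and
$\omega=0$. In that case it is the group of all $c\in\kk^\times$ such that
$c^{q-p^i}=1$ whenever $\gamma_i\ne0$.
\item
We have $\omega=0$ if and only if $\cN$ is isomorphic to an algebra
$V(P')\subseteq\cW_\kk$ with $P'\in\kk[X]$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Equation~\eqref{eq:scaling} requires $dc=0$, $c^q\beta=\beta$,
$c^{q/p}\omega=\omega$ and $c^{q-p^i}\gamma_i=\gamma_i$. A $p$-power root
of unity in $K$ equals $1$.

(ii) If $\omega=0$, then all $\eta_i$ vanish. For $f\in\cN$ with
$f_0\ne0$, equation~\eqref{eq:flat} gives $\mu=df_0/f_0$. Scaling by $f_0$
makes $\mu=0$. Then $\gamma_0\in\kk$ by~\eqref{eq:a}, and~\eqref{eq:flat}
says that all coefficients of a series lie in $\kk$. Conversely,
$V(P')\subseteq\cW_\kk$ is $\cN(P',0,0)$, and scalings preserve the
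vanishing of $\omega$.
\end{proof}

For $\alpha\in\kk^n$ and $\beta\in\kk$, we follow~\cite{LPX} in writing
\[
 s_\alpha=1-\sum_{r=1}^n\alpha_rx^{(p^r-1)},\qquad
 P_{\alpha,\beta}=X^q+\sum_{r=1}^n\alpha_r^{\,p^{n-r}}X^{p^{n-r}}-\beta.
\]
Put $\mathcal S(\alpha,\beta)=\OO(1;n)(s_\alpha\delta,\beta x^{(q-1)})$.
By Lucas's congruence, $x^{(m)}x^{(p^r-1)}$ equals $x^{(m+p^r-1)}$ if
$p^r\mid m$, and is zero otherwise. In the basis $y_i=x^{(i+1)}$,
$-1\le i\le q-2$, the product is therefore
\[
 y_i\circ y_j=\binom{i+j+1}{j}\Bigl(y_{i+j}
  -\sum_{\substack{1\le r\le n\\ p^r\mid i+j+1}}\alpha_r\,y_{i+j+p^r-1}\Bigr)
  +\beta\,\delta_{i,-1}\delta_{j,-1}\,y_{q-2}.
\]
Here $y_l=0$ for $l$ out of range, and the binomial coefficient is zero
for $j=-1$.

\begin{corollary}
\label{cor:perfect}
Let $\kk$ be perfect. The central simple Novikov algebras of finite
dimension greater than one are, up to isomorphism, the algebras
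$\mathcal S(\alpha,\beta)$ with $n\ge1$, except that
$(\alpha,\beta)=(0,0)$ is omitted when $p^n=2$. Two of them are isomorphic
if and only if they have the same $n$ and, for some $c\in\kk^\times$,
\[
 \alpha_r'=c^{p^r-1}\alpha_r\quad(1\le r\le n),\qquad \beta'=c^q\beta.
\]
\end{corollary}

\begin{proof}
Every polynomial~\eqref{eq:P} over $\kk$ is $P_{\alpha,\beta}$ for a unique
$(\alpha,\beta)$, and scaling acts on the parameters as stated. By
Theorem~\ref{thm:A}, it suffices to prove that
$\mathcal S(\alpha,\beta)\cong V(P_{\alpha,\beta})$.

The derivation $s_\alpha\delta$ lowers the top degree of an element after
multiplication by the unit $s_\alpha^{-1}$. So $\OO(1;n)$ is
$s_\alpha\delta$-simple with constants $\kk$. By
Proposition~\ref{prop:image}, $\tau$ maps $\mathcal S(\alpha,\beta)$ onto
some $V(P)$. For $1\le m<q$ we have $\tp^{\,m}y\in\cF^{q-m}y^{1-m}$, so
$\tau(y)=s$. By Lemma~\ref{lem:split}(i), $P$ is the characteristic
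polynomial of $L_1=s_\alpha\delta+\beta x^{(q-1)}$ on $\OO(1;n)$.

We compute it as in~\cite[Proposition~4.7]{LPX}; this part of that proof
works for every $p$. We have $L_1(1)=\beta x^{(q-1)}$ and
\[
 L_1(x^{(m+1)})=x^{(m)}-\sum_{p^r\mid m}\alpha_rx^{(m+p^r-1)}
 \qquad(0\le m\le q-2).
\]
Let $\chi_n$ be the characteristic polynomial when $\beta=0$, with
$\chi_0=X$. If $\alpha_n=\beta=0$, the matrix is block triangular. It has
$p$ diagonal blocks, each equal to the matrix for
$(\alpha_1,\ldots,\alpha_{n-1})$ and $\beta=0$. The parameters $\beta$ and
$\alpha_n$ enter $X-L_1$ only in the last row, adding $-\beta$ to its first
entry and $\alpha_n$ to its second. The superdiagonal of $X-L_1$ consists
of entries $-1$, with zeros above it, so the two cofactors are $1$ and $X$.
Hence $\chi_n=\chi_{n-1}^p+\alpha_nX$, and
$P=\chi_n-\beta=P_{\alpha,\beta}$.
\end{proof}

For $p>2$, multiplication by $s_\alpha$ identifies
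$\mathcal S(\alpha,\beta)$ with the normal form $\cN(\alpha,\beta)$
of~\cite{LPX}, by the first step of the proposition just cited.

\begin{corollary}
Let $n\ge1$. Over $\mathbb F_r$, the number of isomorphism classes of
central simple Novikov algebras of dimension $p^n$ is
\[
 r^n+\frac1{r-1}\sum_{c\in\mathbb F_r^\times}
 r^{\lfloor n/[\mathbb F_p(c):\mathbb F_p]\rfloor}-e,
\]
where $e=1$ if $p^n=2$, and $e=0$ otherwise. Over $\mathbb F_p$ it is
$2p^n-e$.
\end{corollary}

\begin{proof}
The group $\mathbb F_r^\times$ acts freely on the parameters with
$\beta\ne0$, giving $r^n$ orbits. For $\beta=0$, apply Burnside's lemma:
$c$ fixes the coordinate $\alpha_j$ exactly when
$[\mathbb F_p(c):\mathbb F_p]$ divides $j$.
\end{proof}

\begin{remark}
\label{rem:example}
The invariants of a given $\cA(\partial,b)$ are found by linear algebra:
evaluate~\eqref{eq:relations} on $y$ and on generators of $\cA$. For
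example, let $a\in\kk^\times$ and
\[
 \cA=\kk[t]/(t^p-a),\qquad \partial=t\,\frac{d}{dt},\qquad b=0.
\]
With $\theta=a^{1/p}$, we have $\xi_i(t)=\theta$ and $\xi_i(y)=0$. Hence
$P=X^p-X$, $\omega=-d\theta/\theta$ and $\mu=0$. By Theorem~\ref{thm:A},
two values of $a$ give isomorphic algebras exactly when they generate the
same subgroup of $\kk^\times/\kk^{\times p}$. Over $\mathbb F_p(u)$, this
gives infinitely many classes that all become isomorphic over $K$.
\end{remark}

\subsection{Simple algebras with a polynomial identity}

We use the description of free Novikov algebras by Dzhumadil'daev and
L\"ofwall~\cite{DL}. Give the polynomial algebra in the variables
$\delta^iu_j$, $i\ge0$, the product $u\circ v=u\delta(v)$. The free Novikov
algebra on the $u_j$ is then the span of the monomials
$\delta^{i_1}u_{j_1}\cdots\delta^{i_r}u_{j_r}$ with $i_1+\cdots+i_r=r-1$.

\begin{theorem}
\label{thm:PI}
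A simple Novikov algebra over $\kk$ is finite-dimensional over its
centroid if and only if it satisfies a nontrivial multilinear identity.
\end{theorem}

\begin{proof}
Suppose that $\cN$ has dimension $r$ over its centroid. The polynomial
\[
 \det(\delta^iu_j)_{0\le i,j\le r}\;v_1v_2\cdots v_{r(r-1)/2}
\]
is a nonzero multilinear element of the free Novikov algebra. It is
alternating in $u_0,\ldots,u_r$, so it vanishes on $\cN$.

Suppose that the dimension is infinite. We may replace $\kk$ by the
centroid. Let
$h=\sum h_{i_1\ldots i_r}\,\delta^{i_1}u_1\cdots\delta^{i_r}u_r$ be a
multilinear identity of $\cN$. It also holds in $K\tau(\cN)$. Fix
$(i_1,\ldots,i_r)$ with sum $r-1$. By Proposition~\ref{prop:image}(i), we
can substitute for each $u_j$ an element of $K\tau(\cN)$ congruent to
$x^{(i_j)}$ modulo $\cF^r$. The constant term of the result is
$h_{i_1\ldots i_r}$. Hence $h=0$.
\end{proof}

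\section{Classification of irreducible bimodules}
\label{sec:bimodules}

A \emph{bimodule} over $\cN$ is a vector space $M$ with linear maps
$\ell,r\colon\cN\to\End_\kk M$ for which the split null extension
$\cN\oplus M$ is a Novikov algebra. This means that
\begin{equation}
\begin{aligned}
 \ell(u\circ v)&=r(v)\ell(u),&\qquad
 [\ell(u),\ell(v)]&=\ell(u\circ v-v\circ u),\\
 [r(u),r(v)]&=0,&
 [\ell(u),r(v)]&=r(u\circ v)-r(v)r(u).
\end{aligned}
\label{eq:bimodule}
\end{equation}
No assumption is made on $\dim M$. Let $\cN=\cA(\partial,b)$ be a simple
algebra presented as in Theorem~\ref{thm:structure}, with $\partial=0$ and
$b=1$ if $\cN$ is a field. Put $D=\partial+b$ and $U=\cA[T;\partial]$.
The next lemma extends~\cite[Lemma~5.2]{LPX} with essentially the same
proof. The method goes back to Osborn and Xu; see~\cite{Xu01}.

\begin{lemma}
\label{lem:ore}
The formulas $\ell(u)=uT$ and $r(u)=D(u)$ give a bijection between the
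isomorphism classes of simple $U$-modules and those of nontrivial
irreducible $\cN$-bimodules.
\end{lemma}

\begin{proof}
The identities~\eqref{eq:bimodule} hold in $U$, because
$[T,a]=\partial(a)$ and $D(ua)=D(u)a+u\partial(a)$. The elements
$T=\ell(1)$ and $r(u)$ generate $U$. Hence a $U$-module and its associated
bimodule have the same submodules, and two $U$-modules have the same
homomorphisms as their bimodules. Since $\cN\circ\cN=\cN$ and $\cA$ is
local, some $D(u)$ is a unit. So a nonzero $U$-module gives a nontrivial
bimodule.

Conversely, let $M$ be a nontrivial irreducible bimodule, and put
$T=\ell(1)$. If $\ell=0$, then $r$ is a nonzero homomorphism from $\cN$
into a commutative associative algebra. So $\cN$ is a field. The
idempotent $r(1)$ is the identity by irreducibility, and $M$ is a
$U$-module with $T=0$.

If $\ell\ne0$, the subbimodule $\sum_u\ell(u)M$ equals $M$. For any
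polynomial $H$, the first identity in~\eqref{eq:bimodule} gives
\[
 H\bigl(r(v_1),\ldots,r(v_m)\bigr)\ell(u)
 =\ell\bigl(H(Dv_1,\ldots,Dv_m)u\bigr).
\]
Therefore $Dv\mapsto r(v)$ extends to a unital homomorphism
$\pi\colon\cA\to\End M$ with $\pi(a)\ell(u)=\ell(au)$. In particular,
$\ell(a)=\pi(a)T$. Since $[T,\ell(u)]=\ell(\partial u)$, we have
\[
 [T,\pi(a)]\,\ell(u)=\ell\bigl(\partial(au)\bigr)-\ell(a\,\partial u)
 =\pi(\partial a)\,\ell(u).
\]
Thus $[T,\pi(a)]=\pi(\partial a)$, and $M$ is a $U$-module.
\end{proof}

The centroid $\ker\partial$ is central in $U$, so it acts on every
nontrivial irreducible bimodule. We may therefore assume that $\cN$ is
central. From now on, let $\dim\cN=q<\infty$. Let $Q$ be the minimal
polynomial of $\partial$, and put $\zeta=Q(T)$. The following argument is
classical; compare~\cite{Am}.

\begin{lemma}
\label{lem:azumaya}
The polynomial $Q$ has degree $q$, and $\zeta$ is central in $U$. For every
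field $F\supseteq\kk$ and every $\lambda\in F$, the algebra
$(F\otimes U)/(\zeta-\lambda)$ is central simple of degree $q$ over $F$.
\end{lemma}

\begin{proof}
Write $\cA_F=F\otimes\cA$ and $U_F=F\otimes U$. Let $I$ be a nonzero ideal
of $U_F$. The leading coefficients of its nonzero elements of least degree,
together with $0$, form a $\partial$-stable ideal of $\cA_F$. By
Lemma~\ref{lem:basechange}, $I$ contains a monic element $h$ of least
degree. The commutators $[T,h]$ and $[a,h]$, $a\in\cA_F$, have smaller
degree and so vanish. Thus $h$ is central, $h\in F[T]$, and $I=U_Fh$.

The $U_F$-module $\cA_F$ is simple with endomorphism ring $F$. By the
density theorem, $U_F\to\End_F\cA_F$ is onto. Comparing dimensions, we see
that the generator of its kernel has degree $q$. This generator is
therefore $Q(T)$, which proves the first assertion.

If $h\in F[T]$ is central and nonconstant, then $h(\partial)$ commutes with
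$\cA_F$. So $h(\partial)=h(0)$, and $\deg h\ge q$. It follows that
$(\zeta-\lambda)$ is a maximal ideal of $U_F$. The quotient has dimension
$q^2$. It remains simple over every extension of $F$, so it is central
simple.
\end{proof}

\begin{theorem}[Theorem B]
\label{thm:B}
Let $\cN$ be central simple of finite dimension $q$.
\begin{enumerate}
\item
For each monic irreducible $g\in\kk[X]$, the algebra $U_g=U/g(\zeta)U$ is
central simple of degree $q$ over $\kk[X]/(g)$. Let $\mathcal M(g)$ be its
simple module. Then $g\mapsto\mathcal M(g)$ is a bijection onto the set of
isomorphism classes of nontrivial irreducible bimodules, and
$\dim_\kk\mathcal M(g)=q\deg(g)\ind(U_g)$.
\item
Let $\cN=V(P)\subseteq\cW_\kk$, presented with $\cA=V_0$,
$\partial=s\delta$ and $b=\delta s$. Let $\lambda$ be a root of $g$. Then
$\ind(U_g)=1$, and $\mathcal M(g)$ is the space
$V_\lambda\subseteq\hO_{\kk(\lambda)}$ of~\eqref{eq:Vlambda}, with
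\[
 f\circ v=f\delta(v),\qquad v\circ f=v\delta(f)
 \qquad(f\in V(P),\ v\in V_\lambda).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $F=\kk[X]/(g)$, and let $\lambda$ be the class of $X$. Then
$U_g\cong(F\otimes U)/(\zeta-\lambda)$, which is central simple by
Lemma~\ref{lem:azumaya}. Its unique simple module has dimension
$q\ind(U_g)$ over $F$.

Let $M$ be any simple $U$-module. Since $U$ is a finite module over the
central subalgebra $\kk[\zeta]$, so is $M$. If $M$ were torsion-free, it
would be free, and $\zeta M$ would be a nonzero proper submodule. Hence
$g(\zeta)$ has a nonzero kernel on $M$ for some monic irreducible $g$. This
kernel is a submodule, so it is $M$. The polynomial $g$ is unique, and
$M\cong\mathcal M(g)$. Lemma~\ref{lem:ore} completes the proof.

(ii) The isomorphism $\cA(\partial,b)\to V(P)$ is $a\mapsto as$. Let $V_0$
act on $V_\lambda$ by multiplication, and let $T$ act as $s\delta$. This
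makes $V_\lambda$ a $U$-module, whose bimodule actions are those displayed.
By Lemma~\ref{lem:split}(i), the minimal polynomial of $\partial$ is
$Q=P+\beta$, and $\zeta$ acts on $V_\lambda$ as $\lambda$. Thus $V_\lambda$
is a $U_g$-module of dimension $q$ over $\kk(\lambda)$. This forces
$\ind(U_g)=1$ and $V_\lambda\cong\mathcal M(g)$.
\end{proof}

By Corollary~\ref{cor:split}, part~(ii) covers every algebra with
$\omega=0$. The set of Schur indices does not depend on the presentation,
since the division algebra underlying $U_g$ is opposite to the
endomorphism ring of the bimodule $\mathcal M(g)$. When $\kk$ is
algebraically closed, we obtain one family of $q$-dimensional bimodules
indexed by $\kk$, as in~\cite[Theorem~B]{LPX}.

\begin{remark}
Schur indices greater than one do occur. For the algebra of
Remark~\ref{rem:example} and $g=X-\lambda$, the ring $U_g$ is the cyclic
algebra with relations
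\[
 t^p=a,\qquad T^p-T=\lambda,\qquad Tt=t(T+1).
\]
Let $\kk=\mathbb F_p(a,\lambda)$, with $a$ and $\lambda$ algebraically
independent. Norms from $\kk(T)$ have $a$-adic valuation divisible by $p$,
so $U_g$ is a division algebra. This $p$-dimensional central simple Novikov
algebra therefore has an irreducible bimodule of dimension $p^2$ with a
noncommutative endomorphism ring.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Am}
S.~A. Amitsur, \emph{Derivations in simple rings},
Proc. London Math. Soc. (3) \textbf{7} (1957), 87--112.

\bibitem{AM}
M.~Artin and J.~S. Milne, \emph{Duality in the flat cohomology of curves},
Invent. Math. \textbf{35} (1976), 111--129.

\bibitem{BN}
A.~A. Balinsky and S.~P. Novikov, \emph{Poisson brackets of hydrodynamic
type, Frobenius algebras and Lie algebras},
Soviet Math. Dokl. \textbf{32} (1985), 228--231.

\bibitem{Ca}
P.~Cartier, \emph{Questions de rationalit\'e des diviseurs en g\'eom\'etrie
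alg\'ebrique}, Bull. Soc. Math. France \textbf{86} (1958), 177--251.

\bibitem{DIU}
V.~Dotsenko, N.~Ismailov and U.~Umirbaev, \emph{Polynomial identities in
Novikov algebras}, Math. Z. \textbf{303} (2023); arXiv:2209.13662.

\bibitem{DL}
A.~Dzhumadil'daev and C.~L\"ofwall, \emph{Trees, free right-symmetric
algebras, free Novikov algebras and identities},
Homology Homotopy Appl. \textbf{4} (2002), 165--190.

\bibitem{Fi}
V.~T. Filippov, \emph{A class of simple nonassociative algebras},
Math. Notes \textbf{45} (1989), 68--71.

\bibitem{GD}
I.~M. Gelfand and I.~Ya. Dorfman, \emph{Hamiltonian operators and algebraic
structures related to them}, Funct. Anal. Appl. \textbf{13} (1979), 248--262.

\bibitem{GS}
V.~Guillemin and S.~Sternberg, \emph{An algebraic model of transitive
differential geometry}, Bull. Amer. Math. Soc. \textbf{70} (1964), 16--47.

\bibitem{Ka}
N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem},
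Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{Ke}
W.~F. Keigher, \emph{On the ring of Hurwitz series},
Comm. Algebra \textbf{25} (1997), 1845--1859.

\bibitem{LPX}
D.~Liu, Y.~Pei and L.~Xia, \emph{Classification of finite-dimensional simple
Novikov algebras and their irreducible bimodules in positive
characteristic}, arXiv:2610.34896 (2026).

\bibitem{Os}
J.~M. Osborn, \emph{Simple Novikov algebras with an idempotent},
Comm. Algebra \textbf{20} (1992), 2729--2753.

\bibitem{Po}
E.~C. Posner, \emph{Differentiably simple rings},
Proc. Amer. Math. Soc. \textbf{11} (1960), 337--343.

\bibitem{PZZ}
A.~P. Pozhidaev, A.~S. Zakharov and V.~N. Zhelyabin, \emph{Embedding of
Novikov algebras into Novikov--Poisson algebras, Witt doubles, isomorphisms
of simple Novikov algebras}, Algebra and Logic \textbf{64} (2025), 258--274.

\bibitem{PZ}
A.~P. Pozhidaev and V.~N. Zhelyabin, \emph{Simple and semisimple
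finite-dimensional Novikov algebras and their automorphisms},
J. Algebra \textbf{689} (2026), 1--26.

\bibitem{Si}
T.~Siebert, \emph{Lie algebras of derivations and affine algebraic geometry
over fields of characteristic $0$}, Math. Ann. \textbf{305} (1996), 271--286.

\bibitem{Wa}
W.~C. Waterhouse, \emph{Automorphisms and twisted forms of generalized Witt
Lie algebras}, Trans. Amer. Math. Soc. \textbf{327} (1991), 185--200.

\bibitem{Xu96}
X.~Xu, \emph{On simple Novikov algebras and their irreducible modules},
J. Algebra \textbf{185} (1996), 905--934.

\bibitem{Xu97}
X.~Xu, \emph{Novikov--Poisson algebras},
J. Algebra \textbf{190} (1997), 253--279.

\bibitem{Xu01}
X.~Xu, \emph{Classification of simple Novikov algebras and their irreducible
modules of characteristic $0$}, J. Algebra \textbf{246} (2001), 673--707.

\bibitem{Ze}
E.~I. Zelmanov, \emph{On a class of local translation invariant Lie
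algebras}, Soviet Math. Dokl. \textbf{35} (1987), 216--218.

\bibitem{ZZ}
V.~N. Zhelyabin and A.~S. Zakharov, \emph{On finite-dimensional simple
Novikov algebras of characteristic $p$},
Siberian Math. J. \textbf{65} (2024), 680--687.

\end{thebibliography}

\end{document}
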